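\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,top=1in,right=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\Gr{{\mathrm{Gr}}}
\def\Sym{{\mathrm{Sym}}}
\def\rk{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{\vspace{-0.5in}A Hall-type condition for super-pancyclic hypergraphs,\\ colored graphs and matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.3in}

\begin{abstract}
We prove a Hall-type theorem for hamiltonian paths and cycles. Let the edges of a multigraph be the elements of a matroid. Suppose that whenever $r\geq 2$ disjoint nonempty vertex sets contain $s$ vertices in total, the edges between them have rank at least $s+r-3$. Then there is an independent spanning tree with any prescribed degree sequence. In particular, any two vertices are joined by an independent hamiltonian path. The constant $3$ cannot be increased. With $s+r-2$ in place of $s+r-3$, every set of at least three vertices is the vertex set of an independent cycle. Berge cycles in hypergraphs and rainbow cycles in colored graphs are special cases. The proof uses Bott's theorem on a Grassmannian.

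We do not settle the conjecture of Kostochka, Lavrov, Luo and Zirlin on super-pancyclic hypergraphs. We confirm it, with no bound on the number of edges, when every vertex is the center of a spanning Berge star.

\medskip\noindent
{\bf Mathematics Subject Classification:} 05C45, 05C65, 05B35, 05D15, 14M15.\\
{\bf Keywords:} Berge cycles, rainbow hamiltonian cycles, matroids, degree sequences.
\end{abstract}

\section{Introduction}

\subsection{Super-pancyclic hypergraphs}

A hypergraph $\cH$ contains a {\em Berge copy} of a graph $F$ with $V(F)\subseteq V(\cH)$ if the edges of $F$ can be assigned distinct edges of $\cH$ that contain them. Following Kostochka, Luo and Zirlin~\cite{KLZ}, we call $\cH$ {\em super-pancyclic} if each set of at least three vertices is the vertex set of a Berge cycle.

Let $G$ be the incidence graph of $\cH$, with parts $X=V(\cH)$ and $Y=E(\cH)$. For $A\subseteq X$, let $\widehat N(A)$ be the set of vertices of $Y$ with at least two neighbors in $A$. If $\cH$ is super-pancyclic, then
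\begin{equation}\label{nec}
\mbox{\em $|\widehat N(A)|\geq |A|$ and $G[A\cup \widehat N(A)]$ is $2$-connected whenever $A\subseteq X$ and $|A|\geq 3$.}
\end{equation}

\begin{conj}[Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ}]\label{conj}
If the incidence graph of $\cH$ satisfies~\eqref{nec}, then $\cH$ is super-pancyclic.
\end{conj}

Suppose $\cH$ has $n$ vertices, $m$ edges and minimum degree $\delta\geq n$. The conjecture holds if $m\leq 2\delta-2$ by a theorem of Jackson~\cite{J}, if $m\leq 3\delta-5$ by~\cite{KLZ}, and if $m\leq 4\delta-10$ by~\cite{KLLZ}. It also holds for all hypergraphs with at most seven vertices~\cite{CLMSV}. Related results on covers by several cycles or paths are in~\cite{BGJNP,LV}.

Conjecture~\ref{conj} remains open, and we do not prove it. Our aim is a condition of the same kind, that is, a count of the edges available to each set of vertices, which is provably sufficient for every $n$ and $m$.

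We begin with an elementary result. By Hall's theorem, $x\in X$ is the center of a spanning Berge star if and only if
\begin{equation}\label{star}
|N(x)\cap N(S)|\geq |S|\qquad\mbox{for every }S\subseteq X-x.
\end{equation}
This is a form of the inequality $d(x)\geq n-1$ in which the edges at $x$ must reach different vertices. Under this form of the degree condition, no bound on $m$ is needed.

\begin{thm}\label{stars}
Suppose every vertex of $\cH$ is the center of a spanning Berge star. Then $\cH$ is super-pancyclic if and only if $|\widehat N(A)|\geq |A|$ for all $A\subseteq X$ with $|A|\geq 3$.
\end{thm}

The proof uses the fact that an edge of $\cH$ can join any two of its vertices. Our main result needs no such structure, and it gives more than cycles.

\subsection{Colored graphs and matroids}

Let $G_1,\ldots,G_m$ be graphs on a common vertex set, regarded as color classes. A graph is {\em rainbow} if its edges can be taken from distinct classes. When every $G_i$ is a clique, rainbow graphs are the Berge copies in a hypergraph. For general classes, counting the colors inside each vertex set is not enough, and Theorem~\ref{stars} fails.

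\begin{const}[Maamoun and Meyniel~\cite{MM}]\label{mm}
Let $k\geq 2$, and color each edge $xy$ of the complete graph on $\mathbb Z_2^k$ with $x+y$. Every star is rainbow. A rainbow hamiltonian path would use all nonzero colors, whose sum is $0$. But the colors on a path add up to the sum of its two ends, so there is no such path. Now add one more color class, equal to the complete graph. Every set $A$ with $|A|\geq 2$ spans at least $|A|$ colors, and there is no rainbow hamiltonian cycle.
\end{const}

We show that it suffices to count the colors {\em between} disjoint sets. We work with an arbitrary matroid, as in Rado's extension of Hall's theorem. Multigraphs are finite and have no loops. A subgraph is {\em independent} if its edge set is independent in the matroid.

\begin{definition}
A {\bf split} of a set $V$ is a family $\pi=\{A_1,\ldots,A_r\}$ of $r\geq 2$ disjoint nonempty subsets of $V$, whose union need not be $V$. We write $r(\pi)=r$ and $s(\pi)=|A_1|+\dots+|A_r|$. For a multigraph $(V,E)$, let $E(\pi)$ be the set of edges that join two different members of $\pi$.

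For an integer $k$, a matroid $M$ on $E$ is {\bf $k$-rich} if
\[
\rk_M E(\pi)\geq s(\pi)+r(\pi)-3+k\qquad\mbox{for every split $\pi$ of $V$.}
\]
\end{definition}

A {\em tree sequence} on an $n$-element set $V$ is a sequence $(d_x)_{x\in V}$ of positive integers with sum $2n-2$. The following is our main result.

\begin{thm}\label{main}
Let $(V,E)$ be a multigraph with $|V|\geq 2$, and let $M$ be a $0$-rich matroid on $E$. For every tree sequence $(d_x)_{x\in V}$ there is an independent spanning tree in which each vertex $x$ has degree $d_x$. In particular, any two vertices are the ends of an independent hamiltonian path.
\end{thm}

The matroid intersection theorem tells us when an independent spanning tree exists. It does not apply once all the degrees are prescribed, since the problem then contains the hamiltonian path problem. The next two examples show that $0$-rich cannot be replaced with $(-1)$-rich. In both, $M$ is the partition matroid of a coloring.

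\begin{const}\label{ex1}
For every split, $K_n$ has at least $\binom r2+(s-r)\geq s+r-3$ edges between the members. Let $n\geq 3$. Give the same color to two edges at a vertex $x$, and give every other edge a color of its own. The matroid is $(-1)$-rich, but the spanning star at $x$ is not rainbow.
\end{const}

\begin{const}\label{ex2}
Color $K_4$ with the four classes $\{12,34\}$, $\{13,24\}$, $\{14\}$ and $\{23\}$. The matroid is $(-1)$-rich, but neither hamiltonian path from $1$ to $4$ is rainbow.
\end{const}

A surplus in the condition gives cycles, and a deficit gives path covers.

\begin{thm}\label{cycles}
Let $M$ be a matroid on the edges of a multigraph $(V,E)$ with $|V|\geq 2$, and let $k\geq 1$.
\begin{enumerate}
\item[(i)] Suppose $M$ is $k$-rich, and $P$ is an independent path with at least one and at most $k$ edges. For every $A$ with $V(P)\subseteq A\subseteq V$ and $|A|\geq 3$, there is an independent cycle with vertex set $A$ that contains $P$.
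\item[(ii)] If $M$ is $(-k)$-rich, then $V$ can be covered by at most $k+1$ disjoint paths whose union is independent.
\end{enumerate}
\end{thm}

\subsection{Rainbow and Berge trees}

For partition matroids the two theorems read as follows.

\begin{cor}\label{rainbow}
Let $G_1,\ldots,G_m$ be graphs on a set $V$ with $|V|\geq 2$. Suppose that for every split $\pi$, at least $s(\pi)+r(\pi)-3$ of the graphs have an edge in $E(\pi)$. Then every tree sequence on $V$ is realized by a rainbow spanning tree. If at least $s(\pi)+r(\pi)-2$ of the graphs have such an edge for every $\pi$, then every set of at least three vertices is the vertex set of a rainbow cycle.

In particular, if for every split $\pi$ at least $s(\pi)+r(\pi)-3$ edges of a hypergraph meet two or more members of $\pi$, then every tree sequence is realized by a spanning Berge tree.
\end{cor}

Corollary~\ref{rainbow} places no restriction on the size or shape of an individual color class, and $|V|$ need not be large. In this it differs from the rainbow Dirac theorem of Joos and Kim~\cite{JK}, and from the recent proof of Andersen's conjecture on properly colored complete graphs of large order~\cite{BMMP}. Its hypothesis is not comparable with theirs. For cycles in hypergraphs, Theorem~\ref{stars} is stronger than Corollary~\ref{rainbow}.

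If every tree sequence is realized by an independent tree, then every vertex is the center of an independent spanning star. By Example~\ref{mm} this necessary condition is not sufficient. It is, however, sufficient up to a factor of two.

\begin{cor}\label{two}
Let $M$ be a matroid on the edges of a multigraph with at least two vertices, and suppose every vertex is the center of an independent spanning star. Then every tree sequence is realized by a spanning tree whose edge set is the union of two independent sets.
\end{cor}

Finally, we give a family of colorings for which the hypothesis of Theorem~\ref{main} can be checked, and for which it can be tight.

\begin{cor}\label{sums}
Let $p$ be a prime, and let $V\subseteq\mathbb Z_p$ with $2\leq |V|\leq (p+3)/2$. Every tree sequence on $V$ is realized by a tree in which the sums $x+y$, taken over all edges $xy$, are distinct. In particular, $V$ can be ordered with prescribed first and last elements so that the sums of consecutive elements are distinct.
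\end{cor}

The geometric part of our proof is adapted from the vanishing theorem for Koszul modules of Aprodu, Farkas, Papadima, Raicu and Weyman~\cite{AFPRW}. Following an argument of Voisin, they twist an exact Koszul complex on a Grassmannian by a symmetric power of the quotient bundle and apply Bott's theorem. We replace the Koszul complex with a complex built from the independent sets of $M$. This complex is not exact, and richness is used to bound the dimension of the support of its homology. The action of a torus then records the degree sequence. The use of the homology of a complex to find a transversal is in the spirit of Aharoni and Haxell~\cite{AH}.

\medskip

In Section~\ref{sec2} we define the complex and prove its properties. Theorems~\ref{main} and~\ref{cycles} are proved in Section~\ref{sec3}. Theorem~\ref{stars} and the corollaries are proved in Section~\ref{sec4}.

\section{The independence complex on the Grassmannian and its properties}\label{sec2}

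In this section $(V,E)$ is a multigraph with $n=|V|\geq 3$, and $M$ is a matroid on $E$. Fix linear orders on $V$ and on $E$.

Let $U$ be a complex vector space with basis $(u_x)_{x\in V}$, and let $\Gr$ be the Grassmannian of $2$-dimensional quotients of $U$. It is a projective variety of dimension $2n-4$. Let $\cQ$ be its tautological quotient bundle of rank $2$, and put $\cO(1)=\det\cQ$. Each $u_x$ defines a section $v_x$ of $\cQ$. Concretely, a point $z\in\Gr$ is a family of vectors $(v_x(z))_{x\in V}$ spanning $\mathbb C^2$, taken up to the action of $GL_2$. An edge $e$ with ends $x<y$ defines the section
\[
p_e=v_x\wedge v_y\in H^0(\Gr,\cO(1)).
\]

\begin{definition}
The {\bf split of a point} $z\in\Gr$ is the partition of $\{x: v_x(z)\neq 0\}$ into the classes of parallel vectors. For a split $\pi$, let $\Gr_\pi$ be the set of points whose split is $\pi$.
\end{definition}

There are at least two classes because the vectors span the plane. If $z\in\Gr_\pi$, then
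\begin{equation}\label{nonzero}
p_e(z)\neq 0\quad\mbox{if and only if}\quad e\in E(\pi).
\end{equation}

\begin{claim}\label{dim}
$\dim \Gr_\pi=s(\pi)+r(\pi)-4$.
\end{claim}

\begin{proof}
A family of vectors with split $\pi$ is given by $r(\pi)$ distinct lines in the plane and, for each of the $s(\pi)$ vertices, a nonzero vector on its line. These families form a variety of dimension $r(\pi)+s(\pi)$, on which the $4$-dimensional group $GL_2$ acts freely.
\end{proof}

For $i\geq 0$, define the vector bundle
\[
\cC_i=\bigoplus_{\sigma}\ [\sigma]\otimes \Sym^{n-2}\cQ\otimes\cO(-i),
\]
where $\sigma$ ranges over the independent sets of $M$ of size $i$, and $[\sigma]$ is a formal symbol. For $\sigma=\{e_1<\dots<e_i\}$, put
\[
\partial([\sigma]\otimes f)=\sum_{j=1}^i(-1)^{j-1}[\sigma-e_j]\otimes p_{e_j}f .
\]
Then $\partial^2=0$, so $\cC$ is a bounded complex of vector bundles. We write $h_i$ for its homology sheaf at $\cC_i$. We write $\mathbb H^\bullet(\cC)$ for its hypercohomology, with $\cC_i$ placed in cohomological degree $-i$.

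The torus $T=(\mathbb C^*)^V$ acts on $U$ so that $u_x$ has weight $\varepsilon_x$, the $x$-th unit vector. This induces an action on $\Gr$ and on $\cQ$, and $p_e$ has weight $\varepsilon_x+\varepsilon_y$. Give $[\sigma]$ the weight $\deg_\sigma=(\deg_\sigma(x))_{x\in V}$, the degree sequence of the graph $(V,\sigma)$. Then $\cC$ is a $T$-equivariant complex.

We compute $\mathbb H^0(\cC)$ in two ways. The first starts from the homology sheaves.

\begin{lem}\label{local}
If $z\in\Gr_\pi$ and $i<\rk_M E(\pi)$, then the stalk of $h_i$ at $z$ is zero.
\end{lem}

\begin{proof}
Put $F=E(\pi)$. We first consider the fiber of $\cC$ at $z$. After choosing a basis of $\cQ_z$, the fiber is the tensor product of $\Sym^{n-2}\mathbb C^2$ with a complex $D$. The symbols $[\sigma]$ form a basis of $D$, and the coefficients of its differential are the numbers $\pm p_e(z)$.

By~\eqref{nonzero}, this differential removes only edges of $F$. So $D$ is a direct sum of complexes $D_\tau$, one for each independent set $\tau\subseteq E-F$, where $D_\tau$ is spanned by the $[\sigma]$ with $\sigma-F=\tau$. Divide $[\sigma]$ by $\prod_{e\in\sigma\cap F}p_e(z)$, and change signs so that the edges of $F$ come first in the order. This identifies $D_\tau$, up to a shift by $|\tau|$, with the augmented chain complex of the simplicial complex of independent sets of the matroid $(M/\tau)|F$.

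The complex of independent sets of a matroid is pure and shellable, so its reduced homology vanishes except at the level of the bases (see~\cite{Bj}). Hence $D_\tau$ has homology only in degree
\[
|\tau|+\rk_{M/\tau}F=\rk_M(\tau\cup F)\geq \rk_M F .
\]
So the fiber has no homology in degree $i$.

The stalk of $\cC$ at $z$ is a bounded complex of finite free modules over a local ring. Such a complex is the direct sum of an exact complex and a complex of free modules whose differential vanishes modulo the maximal ideal. The rank of the second summand in degree $i$ equals the dimension of the homology of the fiber in degree $i$, which is zero. Therefore the stalk of $h_i$ is zero.
\end{proof}

\begin{lem}\label{vanish}If $M$ is $0$-rich, then $\mathbb H^0(\cC)=0$.
\end{lem}

\begin{proof}
Suppose the support of $h_i$ meets $\Gr_\pi$. By Lemma~\ref{local}, richness and Claim~\ref{dim},
\[
i\geq \rk_M E(\pi)\geq s(\pi)+r(\pi)-3=\dim\Gr_\pi+1 .
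\]
The finitely many sets $\Gr_\pi$ cover $\Gr$. So the support of the coherent sheaf $h_i$ is empty or has dimension less than $i$. By Grothendieck's vanishing theorem, $H^i(\Gr,h_i)=0$ for every $i\geq 0$. These groups are the terms of total degree $0$ in the spectral sequence $H^j(\Gr,h_i)\Rightarrow\mathbb H^{j-i}(\cC)$.
\end{proof}

The second computation starts from the cohomology of the bundles $\cC_i$. We use the following case of Bott's theorem (see~\cite[Corollary 4.1.9]{W}).

\begin{thm}[Bott]\label{bott}
For integers $a\geq b$, let $\nu=(a+n-1,\ b+n-2,\ n-3,\ n-4,\ldots,0)$ and $\mathcal B=\Sym^{a-b}\cQ\otimes\cO(b)$. If two entries of $\nu$ are equal, then $\mathcal B$ has no cohomology. Otherwise $\mathcal B$ has cohomology only in degree $\ell$, the number of pairs $i<j$ with $\nu_i<\nu_j$. In this case $H^\ell(\Gr,\mathcal B)$ is the irreducible representation of $GL(U)$ whose highest weight is the decreasing rearrangement of $\nu$ minus $(n-1,\ldots,1,0)$.
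\end{thm}

\begin{claim}\label{table}
The nonzero cohomology groups of $\Sym^{n-2}\cQ\otimes\cO(-i)$, for $i\geq 0$, are:
\begin{enumerate}
\item[(i)] $H^0=\Sym^{n-2}U$ for $i=0$;
\item[(ii)] $H^{n-2}=(\det U)^{-1}$ for $i=n-1$;
\item[(iii)] $H^{2n-4}$ for $i\geq 2n-2$.
\end{enumerate}
\end{claim}

\begin{proof}
Here $\nu=(2n-3-i,\ n-2-i,\ n-3,\ldots,0)$. For $i=0$ it is decreasing, which gives~(i). For $1\leq i\leq n-2$ the second entry lies in $\{0,\ldots,n-3\}$, and for $n\leq i\leq 2n-3$ the first entry does. In these two ranges there is no cohomology. For $i=n-1$ we have $\nu=(n-2,-1,n-3,\ldots,0)$, so $\ell=n-2$ and the highest weight is $(-1,\ldots,-1)$. For $i\geq 2n-2$ the first two entries are negative, so $\ell=2(n-2)$.
\end{proof}

We regard $\Sym^{n-2}U$ as the space of forms of degree $n-2$ in the variables $u_x$.

\begin{lem}\label{edge}
For the independent sets $\sigma$ of size $n-1$ there are forms $g_\sigma\in\Sym^{n-2}U$ with the following properties.
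\begin{enumerate}
\item[(i)] $\mathbb H^0(\cC)$ is the quotient of $\Sym^{n-2}U$ by the span of the $g_\sigma$.
\item[(ii)] If $(V,\sigma)$ has an isolated vertex, then $g_\sigma=0$. Otherwise $g_\sigma$ is a scalar multiple of $\prod_{x\in V}u_x^{\deg_\sigma(x)-1}$.
\item[(iii)] If $(V,\sigma)$ is not a tree, then $g_\sigma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the spectral sequence $E_1^{-i,j}=H^j(\Gr,\cC_i)\Rightarrow\mathbb H^{j-i}(\cC)$. By Claim~\ref{table}, its only possibly nonzero terms are
\[
E_1^{0,0}=\Sym^{n-2}U,\qquad E_1^{-(n-1),\,n-2}=\bigoplus_{|\sigma|=n-1}[\sigma]\otimes(\det U)^{-1},\qquad E_1^{-i,\,2n-4}\quad(i\geq 2n-2).
\]
Their total degrees are $0$, $-1$ and at most $-2$, respectively. The first two terms survive unchanged to page $n-1$. The only differential that can enter or leave position $(0,0)$ is
\[
\varphi\colon \bigoplus_{|\sigma|=n-1}[\sigma]\otimes(\det U)^{-1}\longrightarrow \Sym^{n-2}U
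\]
on that page. Hence the natural map $H^0(\Gr,\cC_0)\to\mathbb H^0(\cC)$ is onto, and its kernel is the image of $\varphi$. Fix a generator $\omega$ of $(\det U)^{-1}$ and put $g_\sigma=\varphi([\sigma]\otimes\omega)$. This proves~(i).

The map $\varphi$ is $T$-equivariant, and $[\sigma]\otimes\omega$ has weight $\deg_\sigma-(1,\ldots,1)$. Each nonzero weight space of $\Sym^{n-2}U$ is spanned by the monomial with that exponent vector. This proves~(ii).

For (iii), suppose $(V,\sigma)$ is not a tree. It has $n-1$ edges, so it is disconnected. Choose a partition $V=A\cup B$ into nonempty sets with no edge of $\sigma$ between them. Let $z\in\Gr$ be the point with $v_x(z)=(1,0)$ for $x\in A$ and $v_x(z)=(0,1)$ for $x\in B$. Then $p_e(z)=0$ for all $e\in\sigma$.

Let $\cC^\sigma\subseteq\cC$ be the subcomplex formed by the summands indexed by subsets of $\sigma$. The analysis above applies to $\cC^\sigma$, and the spectral sequence is natural for the inclusion. So $g_\sigma$ is mapped to zero by $H^0(\Gr,\cC_0)\to\mathbb H^0(\cC^\sigma)$.

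Evaluation at $z$ maps $\cC_0$ to the skyscraper sheaf $\Sym^{n-2}\cQ_z$. It kills $\partial\cC^\sigma_1$, because $p_e(z)=0$ for $e\in\sigma$. It is therefore a map of complexes from $\cC^\sigma$ to this skyscraper, placed in degree $0$. It follows that evaluation of global sections at $z$ factors through $\mathbb H^0(\cC^\sigma)$, and so $g_\sigma$ vanishes at $z$.

On the other hand, a monomial $\prod_x u_x^{a_x}$ takes the value $\prod_x v_x(z)^{a_x}$ at $z$. This is a product of nonzero vectors in the symmetric algebra of $\cQ_z$, so it is not zero. By~(ii), $g_\sigma=0$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{cycles}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=|V|$. If $n=2$, then richness gives an edge that is independent, and we are done. So let $n\geq 3$, and let $(d_x)_{x\in V}$ be a tree sequence. The monomial $\mu=\prod_x u_x^{d_x-1}$ has degree $n-2$. By Lemmas~\ref{vanish} and~\ref{edge}(i), it is a linear combination of the forms $g_\sigma$. By Lemma~\ref{edge}(ii), some independent set $\sigma$ of size $n-1$ satisfies $g_\sigma\neq 0$ and $\deg_\sigma(x)=d_x$ for all $x$. By Lemma~\ref{edge}(iii), $(V,\sigma)$ is a tree.

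For the last statement, give degree $1$ to the two chosen vertices and degree $2$ to all others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
(i) Let $a$ and $b$ be the ends of $P$, and let $A'$ be obtained from $A$ by deleting the internal vertices of $P$. Let $E'$ be the set of edges outside $P$ with both ends in $A'$, and put $M'=(M/E(P))|E'$. For every split $\pi$ of $A'$,
\[
\rk_{M'}E'(\pi)=\rk_M(E(\pi)\cup E(P))-|E(P)|\geq \rk_M E(\pi)-k .
\]
So $M'$ is $0$-rich. By Theorem~\ref{main}, there is an $a,b$-path $P'$ with vertex set $A'$ that is independent in $M'$. Then $P\cup P'$ is a cycle with vertex set $A$, and it is independent in $M$.

(ii) Add $k$ new copies of the complete graph on $V$ to the multigraph. Extend $M$ by taking its direct sum with $k$ uniform matroids of rank one, one on the edges of each copy. The rank of $E(\pi)$ increases by $k$ for every split $\pi$, so the new matroid is $0$-rich. Theorem~\ref{main} gives an independent hamiltonian path, and this path contains at most $k$ new edges. Delete them.
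\end{proof}

\section{Proofs of Theorem~\ref{stars} and Corollaries~\ref{rainbow}--\ref{sums}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{stars}]
Necessity is part of~\eqref{nec}. For sufficiency, we show by induction on $|A|$ that the incidence graph $G$ has a cycle meeting $X$ exactly in $A$.

Let $A=\{x_1,x_2,x_3\}$, and consider the three sets $N(x_i)\cap N(x_j)$ with $i<j$. By~\eqref{star}, each is nonempty and any two have a union of size at least $2$. The union of all three is $\widehat N(A)$, which has size at least $3$. By Hall's theorem they have distinct representatives, and these give the required cycle.

Now let $|A|=\ell+1\geq 4$ and $x\in A$. By induction there is a cycle $C=x_1y_1x_2y_2\ldots x_\ell y_\ell x_1$ with $V(C)\cap X=A-x$. Put $Z=N(x)\cap V(C)$ and $t=|Z|$.

\medskip
{\bf Case 1}: $t=0$. By~\eqref{star}, there are distinct vertices $y\in N(x)\cap N(x_1)$ and $y'\in N(x)\cap N(x_2)$. Neither lies on $C$. Replace the path $x_1y_1x_2$ in $C$ with $x_1yxy'x_2$.

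\medskip
{\bf Case 2}: $0<t<\ell$. Let $S$ be the set of vertices that are next to a vertex of $Z$ on $C$. Since $Z$ is a nonempty proper subset of $\{y_1,\ldots,y_\ell\}$, we have $|S|\geq t+1$. By~\eqref{star}, some $y\in N(x)\cap N(S)$ is not on $C$. After reversing $C$ if necessary, $y$ is adjacent to some $x_i$ with $y_i\in Z$. Replace the edge $x_iy_i$ with the path $x_iyxy_i$.

\medskip
{\bf Case 3}: $t=\ell$. Since $|\widehat N(A)|\geq \ell+1$, some $y\in\widehat N(A)$ is not on $C$. If $y$ is adjacent to $x$, then it is also adjacent to some $x_i$, and we finish as in Case 2. Otherwise $y$ is adjacent to $x_i$ and $x_j$ for some $i<j$. Then
\[
x_i\,y\,x_j\,y_{j-1}\,x_{j-1}\ldots x_{i+1}\,y_i\,x\,y_j\,x_{j+1}\ldots y_{i-1}\,x_i
\]
is the required cycle, with indices taken modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rainbow}]
Let $E$ be the disjoint union of the sets $E(G_i)$. Call a subset of $E$ independent if it has at most one edge from each $G_i$. The rank of $E(\pi)$ is the number of graphs that have an edge in $E(\pi)$. Apply Theorem~\ref{main}, and apply Theorem~\ref{cycles}(i) with $k=1$ and with $P$ a single edge inside the given set. For a hypergraph, let the $G_i$ be the cliques on its edges.
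\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
Take two copies of the edge set, and let $M'$ be the direct sum of two copies of $M$. Consider a split $\pi$ with $r$ members and $s$ vertices, and let $A$ be a smallest member. The star at a vertex of $A$ shows that $\rk_M E(\pi)\geq s-|A|$. Since $s\geq r|A|\geq 2|A|+r-2$, the two copies of $E(\pi)$ together have rank at least
\[
2(s-|A|)\geq s+r-2
\]
in $M'$. So $M'$ is $0$-rich, and Theorem~\ref{main} gives a tree with the prescribed degrees that is independent in $M'$. Its edges from each copy form an independent set of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sums}]
Let $n=|V|$. We may assume $n\geq 3$. Identify $V$ with a subset of $\{0,\ldots,p-1\}$, and color each pair $\{a,b\}$ with $a+b\in\mathbb Z_p$. By Corollary~\ref{rainbow}, it suffices to show that for every split $\pi$ at least $s(\pi)+r(\pi)-3$ colors occur on $E(\pi)$.

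In this proof we take $\Gr$ over an algebraically closed field $K$ of characteristic $p$. Statement~\eqref{nonzero} and Claim~\ref{dim} remain valid. For $c\in\mathbb Z_p$, put
\[
q_c=\sum_{\substack{a<b\\ a+b\equiv c}}(b-a)\,v_a\wedge v_b\in H^0(\Gr,\cO(1)),
\]
where $a$ and $b$ range over $V$.

We claim that the $q_c$ have no common zero. The argument uses the Wronskian, as in the study of Weyman modules in~\cite{AFPRW2}. A point $z\in\Gr$ with $v_a(z)=(f_a,g_a)$ gives linearly independent polynomials $f=\sum_{a\in V}f_at^a$ and $g=\sum_{a\in V}g_at^a$ in $K[t]$. We have
\[
t(fg'-f'g)=\sum_{a<b}(b-a)(f_ag_b-f_bg_a)\,t^{a+b}.
\]
So all the $q_c$ vanish at $z$ if and only if $fg'-f'g$ is divisible by $t^p-1=(t-1)^p$.

A nonzero polynomial $\sum_{a\in V}\lambda_at^a$ vanishes at $t=1$ to order at most $n-1$. Indeed, otherwise $\sum_a\lambda_aa^j=0$ for $0\leq j\leq n-1$, which is impossible because the Vandermonde determinant on $V$ is nonzero. A change of basis in the span of $f$ and $g$ multiplies $fg'-f'g$ by a nonzero constant. So we may assume that $f$ and $g$ vanish at $t=1$ to orders $i<j\leq n-1$. Since $0<j-i<p$, the polynomial $fg'-f'g$ vanishes at $t=1$ to order exactly $i+j-1\leq 2n-4<p$. This proves the claim.

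Now suppose that at most $s(\pi)+r(\pi)-4$ colors occur on $E(\pi)$. By Claim~\ref{dim}, the closure $W$ of $\Gr_\pi$ is a projective variety of dimension $s(\pi)+r(\pi)-4$. If $c$ does not occur on $E(\pi)$, then $q_c$ vanishes on $W$ by~\eqref{nonzero}. The remaining $q_c$ are at most $\dim W$ linear forms in the Pl\"ucker coordinates, so they have a common zero on $W$. This contradicts the claim.
\end{proof}

\bigskip
{\Large {\bf Concluding remarks.}}

\medskip
1. Richness asks for about $s$ edges across a split even when the split has only two members, whereas~\eqref{nec} allows very few. In our proof the term $s$ comes from the lengths of the vectors in Claim~\ref{dim}. To approach Conjecture~\ref{conj} by this method, one would have to bound the cohomology of the sheaves $h_i$ in a single weight, rather than through the dimension of their support.

2. Only Lemma~\ref{local} uses that the independent sets form a matroid. Theorem~\ref{main} therefore holds for every simplicial complex on $E$ such that, for each split $\pi$, the complexes $D_\tau$ in that proof have no homology in degrees below $s(\pi)+r(\pi)-3$.

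3. Our proof gives no efficient way to find the tree. It would be interesting to have a combinatorial proof of Theorem~\ref{main}. We also do not know whether condition~\eqref{star} at every vertex of a hypergraph forces spanning Berge trees with all tree sequences. Example~\ref{mm} shows that the corresponding statement for colored graphs is false.

\begin{thebibliography}{99}
\small

\bibitem{AH} R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, {\em J. Graph Theory} 35 (2000), 83--88.

\bibitem{AFPRW} M. Aprodu, G. Farkas, S. Papadima, C. Raicu and J. Weyman, Topological invariants of groups and Koszul modules, arXiv:1806.01702.

\bibitem{AFPRW2} M. Aprodu, G. Farkas, S. Papadima, C. Raicu and J. Weyman, Koszul modules and Green's conjecture, arXiv:1810.11635.

\bibitem{BGJNP} J. Bar\'at, A. Grzesik, A. Jung, Z. L. Nagy and D. P\'alv\"olgyi, The double Hall property and cycle covers in bipartite graphs, arXiv:2310.02909.

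\bibitem{Bj} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in {\em Matroid Applications}, Cambridge University Press, 1992, 226--283.

\bibitem{BMMP} C. Bowtell, R. Montgomery, A. M\"uyesser and A. Pokrovskiy, A proof of Andersen's rainbow path conjecture for large $n$, arXiv:2608.06369.

\bibitem{CLMSV} G. Chen, M. Lavrov, Y. Ma, Y. Su and J. Vandenbussche, Bipartite graphs with the double Hall property, arXiv:2502.10903.

\bibitem{J} B. Jackson, Cycles in bipartite graphs, {\em J. Combin. Theory Ser. B} 30 (1981), 332--342.

\bibitem{JK} F. Joos and J. Kim, On a rainbow version of Dirac's theorem, {\em Bull. London Math. Soc.} 52 (2020), 498--504.

\bibitem{KLLZ} A. Kostochka, M. Lavrov, R. Luo and D. Zirlin, Conditions for a bigraph to be super-cyclic, arXiv:2006.15730.

\bibitem{KLZ} A. Kostochka, R. Luo and D. Zirlin, Super-pancyclic hypergraphs and bipartite graphs, arXiv:1905.03758.

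\bibitem{LV} M. Lavrov and J. Vandenbussche, A Hall-type condition for path covers in bipartite graphs, arXiv:2310.05248.

\bibitem{MM} M. Maamoun and H. Meyniel, On a problem of G. Hahn about coloured Hamiltonian paths in $K_{2^t}$, {\em Discrete Math.} 51 (1984), 213--214.

\bibitem{W} J. Weyman, {\em Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
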